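\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Qlbar}{\overline{\Q}_l}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\tH}{\widetilde{H}}
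\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\iso}{\xrightarrow{\sim}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title{Spin Galois representations for $\GSp_6$ over CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach $l$-adic Galois representations valued in $\GSpin_7$ to globally generic, regular algebraic cuspidal automorphic representations of $\GSp_6$ over CM fields. The result holds for every prime $l$, provided that the weight is spin-regular and there is no quadratic self-twist. No conjugate self-duality is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}
Let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GSp_{2n}$ over a number field $F$. Langlands reciprocity, as formulated by Buzzard and Gee \cite{BG}, predicts that the suitably normalized Satake parameters of $\pi$ are the Frobenius classes of a Galois representation valued in $\GSpin_{2n+1}$. When $F$ is totally real and $\pi$ has a Steinberg component, this was proved by Kret and Shin \cite{KS}; forms of level one over $\Q$ are treated by Ta\"{\i}bi \cite{Tai}. The transfer of $\pi$ to $\GL_{2n+1}$ gives a representation valued in $\SO_{2n+1}$, which lifts by a theorem of Tate (see \cite{Pat}). This determines each Frobenius class only up to a sign, and the signs are found using the cohomology of Shimura varieties.

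When $F$ is an imaginary CM field, no inner form of $\GSp_{2n}$ has a Shimura variety. For $n=3$ there is another source for the signs, namely the transfer to $\GL_8$ that Chenevier and Gan \cite{CG} obtain from triality. The work of Harris--Lan--Taylor--Thorne \cite{HLTT} and Scholze \cite{Sch} then gives Galois representations of dimensions $7$ and $8$. But these are constructed from their characteristic polynomials. They come with no bilinear form and no Clifford multiplication, and we cannot assume that they are irreducible. We show that they nevertheless come from a single representation valued in $\GSpin_7$:

\begin{theorem}\label{thm:main}
Let $F$ be a CM field and let $\pi$ be a globally generic, regular algebraic cuspidal automorphic representation of $\GSp_6(\A_F)$, with Satake parameters $c_v(\pi)$. Suppose that:
\begin{enumerate}
\item\label{hyp:reg} $\pi$ is spin-regular.
\item\label{hyp:twist} There is no quadratic extension $K/F$ such that $\tr\spin(c_v(\pi))=0$ for almost all $v$ inert in $K$.
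\end{enumerate}
Then for every prime $l$ and every $\iota:\Qlbar\iso\C$ there is a continuous semisimple representation
\[\rho_\iota(\pi):G_F\to\GSpin_7(\Qlbar),\]
unique up to conjugacy, such that for almost all $v$ it is unramified at $v$ and $\iota\rho_\iota(\pi)(\Frob_v)^{\mathrm{ss}}\in c_v(\pi)$. It is de Rham at every $v|l$, with the Hodge--Tate cocharacters prescribed by $\pi_\infty$.
\end{theorem}

If the weight of $\pi$ at $\tau:F\hookrightarrow\C$ restricts to $k_1\ge k_2\ge k_3\ge0$ on $\Sp_6$, then spin-regular means that $k_1\ne k_2+k_3$ for every $\tau$. Condition (\ref{hyp:twist}) is the analogue of not having complex multiplication. Theorem~\ref{thm:general} below is a more precise statement, which applies whenever the two transfers of $\pi$ exist, whether or not $\pi$ is generic.

\subsection*{Method of proof}
Let $H\subset\GL_7\times\GL_8$ be the Zariski closure of the image of the two Galois representations, and ignore the similitude character for the moment. By Chebotarev density, each element of $H$ has the same pair of characteristic polynomials as some element of $\Spin_7$. We want to conjugate all of $H$ into $\Spin_7$ at once.

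Questions of this kind were studied by Chenevier \cite{Che}, who used an elementwise criterion for subgroups of $\SO_7$ to construct Galois representations valued in $G_2$ over totally real fields. The corresponding uniqueness question was studied by Larsen \cite{Lar} and, for $\Spin_7$, by Chenevier and Gan \cite{CGun}. In our situation the elementwise condition is not enough: it does not even force the $7$-dimensional representation to be orthogonal (see Remark~\ref{rem:example}). The new ingredient of this paper is that two further conditions suffice (see Theorem~\ref{thm:group}):

\begin{theorem}
Let $H$ be a possibly disconnected reductive group over $\Qlbar$, with representations $V$ and $S$ of dimensions $7$ and $8$. Suppose that each element of $H$ has the characteristic polynomials of an element of $\Spin_7$, that the weights of $S$ are distinct, and that $S$ is not isomorphic to a nontrivial twist of itself. Then $V$ and $S$ are the pullbacks of the standard and spin representations along a homomorphism $H\to\Spin_7$.
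\end{theorem}

Since the weights are distinct, the normalizer of a maximal torus of $H$ acts on them through the symmetries of a cube. The absence of self-twists restricts the subgroup that can occur. This lets us construct first an invariant quadratic form on $V$, and then the correct lift to $\Spin_7$. In the application, the weights of $S$ are distinct because its Hodge--Tate weights are, by a recent theorem of A'Campo--Hevesi--Thorne--Whitmore \cite{AHTW}.

We do not settle reciprocity for $\GSp_6$ in full. If $k_1=k_2+k_3$ for some $\tau$, which includes the case of trivial coefficients, then the transfer to $\GL_8$ is irregular and our method gives nothing. If (\ref{hyp:twist}) fails, we obtain the representation only on an open subgroup of $G_F$ (see Remark~\ref{rem:selftwist}). The restriction to $n=3$ comes from the use of triality.

\subsection*{Notation}
CM fields are imaginary. We write $G_F$ for the absolute Galois group of $F$ and $\Frob_v$ for a geometric Frobenius. The cyclotomic character has Hodge--Tate weight $-1$. Reductive groups may be disconnected, and a homomorphism to such a group is \emph{semisimple} if the Zariski closure of its image is reductive.

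The dual group of $\GSp_6$ is $\GSpin_7=(\Gm\times\Spin_7)/\{\pm1\}$. It has a standard representation $\std$, a faithful spin representation $\spin$, and a character $\nu$ with kernel $\Spin_7$. An element $z\in\Gm$ acts in these by $1$, $z$ and $z^2$ respectively. The fundamental representations of $\Spin_7$ are $\std$, $\wedge^2\std$ and $\spin$. So a semisimple conjugacy class in $\GSpin_7$ is determined by $\nu$ and by its characteristic polynomials in $\std$ and $\spin$.

For each $\tau:F\hookrightarrow\C$, the infinitesimal character of an automorphic representation of a split group is the Weyl orbit of an element $\lambda_\tau\in X_*(\widehat T)\otimes\C$, where $\widehat T$ is the dual torus. The representation is \emph{$L$-algebraic} if every $\lambda_\tau$ lies in $X_*(\widehat T)$. For $\GSp_6$ the half-sum of the positive roots is integral, so regular algebraic representations are $L$-algebraic. For such a $\pi$, the weights of $\std\circ\lambda_\tau$ are $0,\pm a,\pm b,\pm c$, with $(a,b,c)=(k_1+3,k_2+2,k_3+1)$. The weights of $\spin\circ\lambda_\tau$ are a translate of the numbers $(\pm a\pm b\pm c)/2$. We call $\pi$ \emph{spin-regular} if these eight numbers are distinct for every $\tau$, or equivalently if $a\ne b+c$ for every $\tau$.

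\section{Transfers and their Galois representations}\label{sec:transfer}

The arithmetic input is the following theorem for $\GL_n$.

\begin{theorem}\label{thm:gln}
Let $F$ be a CM field and let $\Pi$ be an $L$-algebraic isobaric automorphic representation of $\GL_n(\A_F)$ with regular infinitesimal character $(\lambda_\tau)$. For any $\iota:\Qlbar\iso\C$ there is a continuous semisimple representation $r(\Pi):G_F\to\GL_n(\Qlbar)$ such that:
\begin{enumerate}
\item If $v\nmid l$ and $\Pi_v$ is unramified, then $r(\Pi)$ is unramified at $v$ and $\iota r(\Pi)(\Frob_v)^{\mathrm{ss}}\in c_v(\Pi)$.
\item $r(\Pi)$ is de Rham at every $v|l$. For $\tau:F\hookrightarrow\Qlbar$, its $\tau$-labelled Hodge--Tate weights are the weights of $-\lambda_{\iota\tau}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each cuspidal summand of $\Pi$ is again $L$-algebraic and regular, so we may assume that $\Pi$ is cuspidal. Then $\Pi\lvert\det\rvert^{(n-1)/2}$ is regular algebraic, and we let $r(\Pi)$ be the representation attached to it in \cite{HLTT,Sch}. The first property holds at every such $v$ by \cite{Var}. The second is proved in \cite{AHTW}.
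\end{proof}

\begin{defn}
Let $\pi$ be an automorphic representation of $\GSp_6(\A_F)$ with infinitesimal character $(\lambda_\tau)$, and let $R:\GSpin_7\to\GL_n$ be a representation. An \emph{$R$-transfer} of $\pi$ is an isobaric automorphic representation $\Pi$ of $\GL_n(\A_F)$ with infinitesimal character $(R\circ\lambda_\tau)$ such that $c_v(\Pi)=R(c_v(\pi))$ for almost all $v$.
\end{defn}

\begin{theorem}\label{thm:transfer}
A globally generic cuspidal automorphic representation $\pi$ of $\GSp_6(\A_F)$ has a $\std$-transfer and a $\spin$-transfer.
\end{theorem}

\begin{proof}
For $\std$, apply \cite{CKPSS} to a generic constituent of the restriction of $\pi$ to $\Sp_6$. The case of $\spin$ is due to Chenevier and Gan \cite{CG}. We recall the construction in order to point out that it respects infinitesimal characters.

The similitude theta lift of $\pi$ to the split group $\GSO_8$ is nonzero and generic (see \cite{GRS}). Suitably normalized, it realizes the inclusion $\GSpin_7\subset\GSpin_8$ on Satake parameters, and by \cite{Prz} on infinitesimal characters. If it is cuspidal, one pulls it back along the isogeny $\GSpin_8\to\GSO_8$ given by a half-spin representation. The dual of this isogeny is again a half-spin representation. One then applies the generic transfer from $\GSpin_8$ to $\GL_8$ of \cite{AS}, which is the local functorial transfer at the archimedean places.

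If the theta lift is not cuspidal, then $\pi$ is a theta lift from $\GSO_6$, which is a quotient of $\GL_4\times\GL_1$. In that case the transfer is the isobaric sum of a representation of $\GL_4(\A_F)$ and a twist of its dual.
\end{proof}

\section{Homomorphisms to \texorpdfstring{$\Spin_7$}{Spin(7)}}\label{sec:group}

\subsection{Weights}
In this section all groups are over an algebraically closed field of characteristic $0$. Let $H$ be a reductive group with representations $V$ and $S$ of dimensions $7$ and $8$, and let $T$ be a maximal torus of $H^0$. We assume throughout:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} For each $h\in H$ there is $g\in\Spin_7$ such that $V(h)$ and $S(h)$ have the same characteristic polynomials as $\std(g)$ and $\spin(g)$.
\item\label{H2} The eight weights of $T$ on $S$ are distinct.
\item\label{H3} $S\otimes\eta\not\cong S$ for every nontrivial character $\eta$ of $H/H^0$.
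\end{enumerate}
These conditions pass to the image of $H$ in $\GL(V)\times\GL(S)$, so we also assume that $H$ acts faithfully on $V\oplus S$.

If $\std(g)$ has eigenvalues $1,x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}$, then $(\tr\spin(g))^2=\prod_i(x_i+2+x_i^{-1})$. So \ref{H1} implies that $V$ is self-dual with trivial determinant, that $-1$ has even multiplicity as an eigenvalue of any $V(h)$, and that
\begin{equation}\label{eq:trace}
\tr S(h)=0\iff -1\text{ is an eigenvalue of }V(h).
\end{equation}

Let $\bT$ be a maximal torus of $\Spin_7$. The weights of $\std$ are $0,\pm e_1,\pm e_2,\pm e_3$. The weights of $\spin$ are $(\pm e_1\pm e_2\pm e_3)/2$, and we call them \emph{vertices}. The Weyl group $W$ consists of the signed permutations of the $e_i$. A \emph{single} (resp.\ \emph{double}) \emph{sign change} is an element that negates one (resp.\ two) of the $e_i$ and fixes the rest.

Let $W'\subset W$ be the subgroup of signed permutations with an even number of minus signs. Its action on the four pairs of opposite vertices identifies it with $\mathfrak S_4$. The transpositions are the reflections in the roots $e_i\pm e_j$, the $3$-cycles permute the coordinate axes cyclically, and the double transpositions are the double sign changes. The stabilizers in $W$ of the vertices are the four point stabilizers in $\mathfrak S_4$.

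Let $N$ and $Z$ be the normalizer and the centralizer of $T$ in $H$.

\begin{lemma}\label{lem:weights}
There are decompositions into lines $V=\bigoplus V_\lambda$ and $S=\bigoplus S_\mu$, indexed by the weights of $\std$ and $\spin$, with the following properties.
\begin{enumerate}
\item The image of the resulting embedding $\bT\hookrightarrow\GL(V)\times\GL(S)$ contains $Z$.
\item The seven weights $\lambda$ have distinct restrictions to $T$.
\item There is a homomorphism $w:N\to W$ with kernel $Z$ such that $nV_\lambda=V_{w(n)\lambda}$ and $nS_\mu=S_{w(n)\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose bases of $V$ and $S$ in which $T$ is diagonal. Each labelling of these bases by the weights of $\std$ and $\spin$ gives an embedding of $\bT$ in the diagonal matrices. By \ref{H1}, the finitely many images cover the diagonal elements of $H$. As $T$ is irreducible, it lies in one of the images, and we fix that labelling. Each of $e_i$ and $e_i\pm e_j$ (for $i\ne j$) is a difference of two distinct vertices, so it is nontrivial on $T$ by \ref{H2}. This gives (2), since $X^*(T)$ is torsion free.

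Suppose that a second labelling also has image containing $T$. It gives the same weights of $T$ on $V$. After changing it by an element of $W$, which does not change its image, the two embeddings $T\to\bT$ therefore agree on the $e_i$, and hence agree. The weights of $T$ on $V$ are distinct, as are those on $S$, so the two labellings are now equal. Thus only one of the images contains $T$.

If $z\in Z$, then $z$ is diagonal, so the irreducible variety $zT$ lies in one of the images. That image contains $T$, which proves (1).

Finally, $n\in N$ permutes the six characters $\pm e_i|_T$ compatibly with negation. So it acts on them through a unique $w(n)\in W$. It then acts on the restriction of every character of $\bT$ through $w(n)$, and (3) follows.
\end{proof}

\subsection{The image in the Weyl group}
Put $A=w(N)$ and $A^0=w(N\cap H^0)$. The latter is the Weyl group of $H^0$. Since $H=H^0N$, we have
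\[\Gamma:=H/H^0Z\cong A/A^0.\]
Let $A_\mu$ be the stabilizer in $A$ of a vertex $\mu$. Let $A_1\subset W'$ be the subgroup generated by all the $A_\mu$; it is normal in $A$. By \ref{H2}, the restriction $S|_{H^0}$ is multiplicity free. So $H$ permutes its irreducible summands, and $H^0Z$ stabilizes each of them.

\begin{lemma}\label{lem:reflections}
The image in $W$ of the reflection in a root $\alpha$ of $H^0$ is a transposition, a single sign change or a double sign change.
\end{lemma}

\begin{proof}
Up to conjugacy there are two other involutions in $W$. We exclude them by restricting to the homomorphism $\SL_2\to H^0$ attached to $\alpha$.

Suppose first that the image is $-1$. Then $T$ has rank one, and the eight weights of $\SL_2$ on $S$ are distinct and nonzero. Every irreducible summand therefore contains the weight $1$. So $S$ is irreducible, with weights $\pm1,\pm3,\pm5,\pm7$. Let $a>b>c$ be the positive weights of $\SL_2$ on $V$. Comparing the three largest weights of $S$ gives
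\[a+b+c=14,\qquad a+b-c=10,\qquad a-b+c=6.\]
Hence $(a,b,c)=(8,4,2)$. But a representation of $\SL_2$ that has the weight $8$ also has the weight $6$.

Suppose next that the image interchanges $e_1$ and $e_2$ and negates $e_3$. On $T$, the characters $e_1-e_2$ and $e_3$ then lie in $\Q\alpha$, and $e_1+e_2$ does not. The weight spaces in a coset of $\Q\alpha$ span an $\SL_2$-submodule. Applying this to the coset of $(e_1+e_2)/2$, we see that
\[V_{e_1}\oplus V_{e_2}\quad\text{and}\quad S_{(e_1+e_2+e_3)/2}\oplus S_{(e_1+e_2-e_3)/2}\]
are submodules. In each of them the reflection interchanges the two lines, so each is the standard representation of $\SL_2$. Thus $e_1-e_2=\pm\alpha$ and $e_3=\pm\alpha$ on $T$. One of the vertices $(e_1-e_2\pm e_3)/2$ is then trivial on $T$, as is its negative. This contradicts \ref{H2}.
\end{proof}

\begin{lemma}\label{lem:generate}
If $h\in H$ stabilizes an irreducible summand of $S|_{H^0}$, then its image in $\Gamma$ lies in the image of some $A_\mu$. Moreover, $A=A^0A_1$.
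\end{lemma}

\begin{proof}
After multiplying $h$ by an element of $H^0$, we may assume that it normalizes $T$ and a Borel subgroup of $H^0$ containing $T$. It then preserves the highest weight line $S_\mu$ of the summand, so $w(h)\in A_\mu$.

Suppose that $A\ne A^0A_1$. Since $W$ is solvable, $A/A^0A_1$ has a nontrivial character $\eta$, which we view as a character of $H/H^0$. If $\eta(h)\ne1$, then by the first part $h$ permutes the summands of $S|_{H^0}$ without a fixed point, so $\tr S(h)=0$. Therefore $S\otimes\eta\cong S$, contradicting \ref{H3}.
\end{proof}

\begin{lemma}\label{lem:flip}
If some element of $A$ sends $e_i$ to $-e_i$, then $A$ contains a single or double sign change that does so.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:reflections} and \ref{lem:generate}, $A$ is generated by transpositions, $3$-cycles, and single and double sign changes. Let $J$ be the set of $j$ such that the single sign change of $e_j$ is not in $A$. This set is stable under $A$, and we may assume that $i\in J$.

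Each generator acts on the span of $\{e_j\}_{j\in J}$ with an even number of minus signs. This is clear except for a double sign change at $j\in J$ and $k\notin J$. But such an element cannot lie in $A$, since its product with the sign change at $k$ is the sign change at $j$. It follows that $\lvert J\rvert\ge2$.

If $\lvert J\rvert=2$, an element of $A$ that negates $e_i$ negates both coordinates in $J$. Multiplying it by the sign change of the third coordinate if necessary, we get a double sign change.

If $\lvert J\rvert=3$, then $A\subset W'\cong\mathfrak S_4$. An element of $W'$ that negates $e_i$ is a double sign change or a $4$-cycle. In the second case $A$ is not cyclic of order $4$, because of its generators. So $A$ has order $8$ or $24$, and contains every double sign change.
\end{proof}

\begin{lemma}\label{lem:square}
Let $n\in N$ be such that $w(n)$ is a single or double sign change negating $e_i$. Then $e_i(n^2)=1$. In the case of a double sign change, there is $t\in T$ with $\tr S((nt)^2)\ne0$.
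\end{lemma}

\begin{proof}
We have $n^2\in Z\subset\bT$. As $n$ commutes with $n^2$, we have $(\mu-w(n)\mu)(n^2)=1$ for every vertex $\mu$. This proves the lemma for a single sign change.

Now suppose that $w(n)$ negates $e_1$ and $e_2$. The same relation gives $e_1(n^2)e_2(n^2)=1$. Replacing $n$ by $nt$ with $t\in T$ does not change $e_1(n^2)$ or $e_2(n^2)$, and it multiplies the eigenvalues of $n$ on $V_{\pm e_3}$ by $e_3(t)^{\pm1}$. So we may assume that these two eigenvalues are not fourth roots of unity.

Since $w(n)$ fixes no vertex, $\tr S(n)=0$. By \eqref{eq:trace}, $-1$ is an eigenvalue of $V(n)$, necessarily with multiplicity at least two. It must therefore occur on $V_{e_j}\oplus V_{-e_j}$ for $j=1$ or $j=2$. The characteristic polynomial of $n$ on this plane is $X^2-e_j(n^2)$. Hence one of $e_1(n^2)$ and $e_2(n^2)$ is $1$, and so both are. Now $V(n^2)$ does not have the eigenvalue $-1$, and \eqref{eq:trace} gives $\tr S(n^2)\ne0$.
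\end{proof}

\begin{prop}\label{prop:orth}
The representation $V$ preserves a nondegenerate symmetric bilinear form.
\end{prop}

\begin{proof}
Since $V$ is self-dual, its irreducible summands that are not self-dual occur in dual pairs, and each pair carries such a form. It remains to treat an irreducible summand $V'$ with a nonzero invariant form $b$. This form is symmetric or alternating, and we may assume that $\dim V'>1$.

The summands of $V'|_{H^0}$ are permuted transitively by $N$, so their extremal weights form a single $A$-orbit. This orbit is not $\{0\}$, since the zero weight has multiplicity one. It is stable under negation, since $V'$ is self-dual. So it contains some $e_i$ that is negated by an element of $A$.

By Lemmas~\ref{lem:flip} and \ref{lem:square}, there is $n\in N$ that interchanges $V_{e_i}$ and $V_{-e_i}$, with $n^2$ acting trivially on $V_{e_i}$. For nonzero $x\in V_{e_i}$ we have $b(x,nx)\ne0$, because the weights of $T$ on $V$ are distinct. Also
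\[b(x,nx)=b(nx,n^2x)=b(nx,x).\]
So $b$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:group}
Under \ref{H1}--\ref{H3}, there is a homomorphism $\phi:H\to\Spin_7$ with $\std\circ\phi\cong V$ and $\spin\circ\phi\cong S$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:orth}, we may view $V$ as a homomorphism $H\to\SO_7$. Put $\tH=H\times_{\SO_7}\Spin_7$. Let $p:\tH\to\Spin_7$ be the projection and let $\varepsilon=(1,-1)$. We compare $S$ with the representation $S'=\spin\circ p$ of $\tH$.

It suffices to find a character $\kappa:\tH\to\{\pm1\}$ with $\tr S=\kappa\tr S'$. Indeed, we then have $\kappa(\varepsilon)=-1$, so $h\mapsto\kappa(h)p(h)$ factors through $H$ and gives $\phi$.

A semisimple class in $\SO_7$ is determined by its characteristic polynomial. So \ref{H1} implies that for each $h\in\tH$,
\begin{equation}\label{eq:sign}
S(h)\text{ has the same characteristic polynomial as }S'(h)\text{ or }-S'(h).
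\end{equation}
In particular $(\tr S)^2=(\tr S')^2$. Let $X$ be the union of the connected components of $\tH$ on which $\tr S$ is not identically zero. The components are irreducible, so there is a unique locally constant function $\kappa:X\to\{\pm1\}$ with $\tr S=\kappa\tr S'$ on $X$. It is invariant under conjugation, and $\kappa(\varepsilon h)=-\kappa(h)$. Both traces vanish outside $X$, so we need only extend $\kappa$ to a character of $\tH$.

We first show that $\kappa$ is multiplicative on certain subgroups. We have $\kappa=1$ on $\tH^0$, so $S$ and $S'$ have isomorphic restrictions to $\tH^0$. Write these as $\bigoplus_\omega S(\omega)$ and $\bigoplus_\omega S'(\omega)$, where $\omega$ runs over distinct irreducible representations of $\tH^0$. Let $\tH_\omega$ be the stabilizer of $\omega$ in $\tH$. It acts on the line $\Hom_{\tH^0}(S'(\omega),S(\omega))$ by a character $\kappa_\omega$. For $h\in\tH$ and $x\in\tH^0$ we have
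\[\tr S'(hx)=\sum_{\omega:\,h\in\tH_\omega}f_\omega(x),\qquad
\tr S(hx)=\sum_{\omega:\,h\in\tH_\omega}\kappa_\omega(h)f_\omega(x),\]
where $f_\omega(x)$ is the trace of $hx$ on $S'(\omega)$. The $f_\omega$ are nonzero matrix coefficients of distinct irreducible representations of $\tH^0$, so they are linearly independent. It follows that $X=\bigcup_\omega\tH_\omega$ and that $\kappa|_{\tH_\omega}=\kappa_\omega$.

Let $P\subset\tH$ be the preimage of $H^0Z$. It is contained in every $\tH_\omega$. If $S_\mu\subset S(\omega)$, then the image of $\tH_\omega$ in $\tH/P=\Gamma$ contains the image of $A_\mu$. So if some $A_\mu$ surjects onto $\Gamma$, then $\tH_\omega=\tH$ and we are done. Assume from now on that this is not the case.

By Lemma~\ref{lem:generate}, $A_1$ surjects onto $\Gamma$. So $A_1$ is a subgroup of $\mathfrak S_4$ that has no fixed point and is generated by transpositions and $3$-cycles. It is therefore $\mathfrak S_4$, $\mathfrak A_4$, or the group generated by two disjoint transpositions. For each of these groups, every proper quotient is the image of a point stabilizer. Hence $A_1\to\Gamma$ is an isomorphism, and we identify the two groups.

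The kernel of $\kappa|_P$ is normal in $\tH$. The quotient $\tG$ is a central extension of $A_1$ by $\{1,\varepsilon\}$. The function $\kappa$ descends to the image of $X$ in $\tG$, which by Lemma~\ref{lem:generate} is the preimage of $\bigcup_\mu A_\mu$. For $a\in\bigcup_\mu A_\mu$, let $\hat a\in\tG$ be the lift with $\kappa(\hat a)=1$. We record two facts.
\begin{enumerate}[label=(\alph*)]
\item\label{fact:a} The map $a\mapsto\hat a$ commutes with conjugation, and is a homomorphism on each $A_\mu$.
\item\label{fact:b} Both lifts to $\tG$ of a double transposition in $A_1$ have square $1$.
\end{enumerate}
The first has already been proved. For the second, use Lemma~\ref{lem:square} to choose $n\in N$ above the double transposition with $\tr S(n^2)\ne0$, and lift it to $\tilde n\in\tH$. By \eqref{eq:sign} we have $\tr S(\tilde n^2)=\tr S'(\tilde n^2)$. So $\tilde n^2$ lies in the kernel of $\kappa|_P$, as required.

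Now we use the following presentations of the three possible groups $A_1$:
\[\langle a,b\mid a^2,b^2,(ab)^2\rangle,\qquad\langle a,b\mid a^3,b^3,(ab)^2\rangle,\]
\[\langle a,b,c\mid a^2,b^2,c^2,(ab)^3,(bc)^3,(ac)^2\rangle.\]
The generators are transpositions in the first and third, and $3$-cycles in the second. Each relation either involves only elements of a single $A_\mu$, or is the square of a double transposition. By \ref{fact:a} and \ref{fact:b}, the chosen lifts of the generators satisfy the relations. So they define a splitting $\sigma:A_1\to\tG$.

Every element $d$ of $\bigcup_\mu A_\mu$ is conjugate in $A_1$ to a power of a generator or, in the third case, to $ab$. So \ref{fact:a} gives $\sigma(d)=\hat d$. The character of $\tG$ with kernel $\sigma(A_1)$ therefore extends $\kappa$.
\end{proof}

\begin{rem}\label{rem:example}
The theorem is false without \ref{H3}. Choose $u\in\bT$ with $e_1(u)=e_2(u)=-1$ and $e_3(u)=1$, so that $u^2=1$. Let $H=\bT\sqcup\bT h$, where $h$ inverts $\bT$ and $h^2=u$, and let $\eta$ be the nontrivial character of $H/\bT$. Put
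\[V=\eta\oplus\bigoplus_i\Ind_{\bT}^He_i,\qquad S=\bigoplus_{\{\pm\mu\}}\Ind_{\bT}^H\mu.\]
Every element of $\bT h$ has characteristic polynomials $(X-1)(X+1)^2(X^2+1)^2$ and $(X^4-1)^2$. These are also the characteristic polynomials of an element of $\Spin_7$ with $(x_1,x_2,x_3)=(\sqrt{-1},\sqrt{-1},-1)$. So \ref{H1} and \ref{H2} hold. But $\Ind e_1$ is an irreducible symplectic summand of $V$ of multiplicity one, so $V$ is not orthogonal.
\end{rem}

\section{Galois representations valued in \texorpdfstring{$\GSpin_7$}{GSpin(7)}}

\begin{theorem}\label{thm:general}
Let $F$ be a CM field and let $\pi$ be a regular algebraic cuspidal automorphic representation of $\GSp_6(\A_F)$, with infinitesimal character $(\lambda_\tau)$. Suppose that $\pi$ satisfies conditions (\ref{hyp:reg}) and (\ref{hyp:twist}) of Theorem~\ref{thm:main}, and that it has a $\std$-transfer $\Pi_7$ and a $\spin$-transfer $\Pi_8$.

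Then for any $\iota:\Qlbar\iso\C$ there is a continuous semisimple representation $\rho:G_F\to\GSpin_7(\Qlbar)$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{c1} $\std\circ\rho\cong r(\Pi_7)$, $\spin\circ\rho\cong r(\Pi_8)$ and $\nu\circ\rho=r(\omega_\pi)$, where $\omega_\pi$ is the central character of $\pi$.
\item\label{c2} For almost all $v$, $\rho$ is unramified at $v$ and $\iota\rho(\Frob_v)^{\mathrm{ss}}\in c_v(\pi)$.
\item\label{c3} $\rho$ is de Rham at every $v|l$, and its Hodge--Tate cocharacter at $\tau:F\hookrightarrow\Qlbar$ is conjugate to $-\lambda_{\iota\tau}$.
\end{enumerate}
Any continuous semisimple representation satisfying \ref{c2} is conjugate to $\rho$.
\end{theorem}

\begin{proof}
The representations $\Pi_7$, $\Pi_8$ and $\omega_\pi$ are $L$-algebraic and regular. For $\Pi_8$ this is condition (\ref{hyp:reg}). Let $r_7$, $r_8$ and $\chi$ be the Galois representations given by Theorem~\ref{thm:gln}. Let $H$ be the Zariski closure of the image of $(r_7,r_8,\chi)$ in $\GL_7\times\GL_8\times\Gm$. It is reductive, and we use the same letters for its three representations.

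Consider the map sending an element of $\GL_7\times\GL_8\times\Gm$ to its triple of characteristic polynomials. Its restriction to a maximal torus of $\GSpin_7$, embedded by $(\std,\spin,\nu)$, is finite. So the triples coming from $\GSpin_7$ form a closed set. This set contains the triple of $\Frob_v$ for almost all $v$. By Chebotarev density, it contains the triple of every element of $H$.

We will apply Theorem~\ref{thm:group} to
\[H_1=\{(h,z)\in H\times\Gm:z^2=\chi(h)\},\]
with $V(h,z)=r_7(h)$ and $S(h,z)=z^{-1}r_8(h)$. We check the three hypotheses.
\begin{itemize}
\item Let $(h,z)\in H_1$, and let $g\in\GSpin_7$ have the same triple as $h$. Then $z^{-1}g\in\Spin_7$, which gives \ref{H1}.
\item A labelled Hodge--Tate cocharacter of $r_8$ factors, after extension of scalars, through the Zariski closure of the image of $r_8$ (see \cite{Sen}). It has distinct weights by Theorem~\ref{thm:gln}. So a maximal torus of $H$ has distinct weights on $r_8$, which gives \ref{H2}.
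\item Suppose that $S\otimes\eta\cong S$ with $\eta$ a nontrivial character of $H_1/H_1^0$. Taking determinants gives $\eta^8=1$, so after replacing $\eta$ by a power we may assume that it has order two. The element $(1,-1)$ acts on $S$ by a scalar, so $\eta(1,-1)=1$. Thus $\eta$ is a quadratic character of $H$, and it defines a quadratic extension $K/F$. Since $r_8\otimes\eta\cong r_8$, we have $\tr\spin(c_v(\pi))=0$ for almost all $v$ inert in $K$. This contradicts condition (\ref{hyp:twist}), and gives \ref{H3}.
\end{itemize}
We obtain a homomorphism $\phi:H_1\to\Spin_7$. It sends $(1,-1)$ to $-1$, because $\spin$ is faithful. So $(h,z)\mapsto z\phi(h,z)$ factors through a homomorphism $H\to\GSpin_7$. Let $\rho$ be its composite with $G_F\to H(\Qlbar)$.

Then $\rho$ is continuous and semisimple, and it satisfies \ref{c1}. Property \ref{c2} follows, since a semisimple class in $\GSpin_7$ is determined by its triple of characteristic polynomials. The representation $\rho$ is de Rham because $\spin\circ\rho$ is. The conjugacy class of a cocharacter of $\GSpin_7$ is determined by its weights in $\std$ and $\nu$, so \ref{c3} follows from Theorem~\ref{thm:gln}.

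Finally, let $\rho'$ be a continuous semisimple representation satisfying \ref{c2}. By Chebotarev density it also satisfies \ref{c1}. Two semisimple orthogonal representations that are isomorphic as linear representations are conjugate in the orthogonal group, and $\mathrm O_7=\SO_7\times\{\pm1\}$. So after conjugating we may assume that $\std\circ\rho'=\std\circ\rho$. Then $\rho'=\eta\rho$ for a character $\eta$ valued in the centre of $\GSpin_7$. Applying $\nu$ gives $\eta^2=1$, and applying $\spin$ gives $r_8\otimes\eta\cong r_8$. Condition (\ref{hyp:twist}) now forces $\eta=1$.
\end{proof}

\begin{rem}\label{rem:selftwist}
Suppose that condition (\ref{hyp:twist}) is dropped. We can run the same argument with $H^0$ in place of $H$, and \ref{H3} then holds because $H^0$ has no quadratic character. So a representation satisfying \ref{c1} still exists after restriction to the preimage of $H^0$ in $G_F$.
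\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\pi$ is globally generic, Theorem~\ref{thm:transfer} provides the transfers $\Pi_7$ and $\Pi_8$. Now apply Theorem~\ref{thm:general}.
\end{proof}

\end{document}
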